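# Transversity and the Double Spin Azimuthal Asymmetry in Leptoproduction of Heavy Mesons

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that a heavy-light meson, formed by recombination of a heavy antiquark with a quark of the target, analyzes the transverse spin of that quark. Within the recombination formalism we calculate the double spin azimuthal asymmetry in $\bar D$ leptoproduction off a transversely polarized proton, at lowest order in $\alpha_s$ and at leading power in $\Lambda_{QCD}/m_c$. For directly produced mesons the asymmetry equals $h_1/f_1$ times an elementary function of the kinematic variables, which can be close to one. No fragmentation function or other hadronic parameter enters. If soft hadrons accompany the meson, only the normalization of the polarized cross section changes. We also show how to separate the signal from ordinary fragmentation and from recombination with uncorrelated spectators.

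# 1 Introduction

At leading twist a quark in the nucleon is described by the number density $f_1$, by the helicity distribution and by transversity [1, 2],

$$h_1(x)=q_\uparrow(x)-q_\downarrow(x). \tag{1}$$

The arrows denote a quark spin along or against the spin of a transversely polarized nucleon. Since $h_1$ is chiral odd, it can be observed only together with a second chiral odd quantity.

In semi-inclusive deep inelastic scattering (SIDIS) this quantity is usually the Collins function [3] or a dihadron fragmentation function [4]. Both have to be fitted along with $h_1$ [5]. Two recent proposals reduce the input needed. Kang, Metz, Pitonyak and Zhang [6] use near-side energy correlators. Li, Liu and Shao [7] use the flow of electric charge, whose analyzing power depends on one nonperturbative number per flavor. In all these methods the analyzer must be calibrated on data.

Di Salvo [8] (DS) proposed to avoid the calibration by measuring the $\cos(\phi_h-\phi_S)$ double spin asymmetry in pion leptoproduction. As shown by Kotzinian and Mulders [9], this asymmetry measures the distribution $g_{1T}$, which DS related to transversity by a parton model identity. That identity does not extend to QCD. For massless quarks the short distance expansion of $g_{1T}$ contains the helicity distribution and chiral even quark-gluon correlations [10]. Transversity enters only multiplied by the light quark mass [11].

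In this paper we show that the same asymmetry does measure $h_1$, with no calibration, if the pion is replaced by a heavy meson containing the target quark. We consider the reaction

$$\vec\ell\,p^\uparrow\to\ell'\,\bar D\,X \tag{2}$$

and the heavy-quark recombination mechanism of Braaten, Jia and Mehen [12, 13] (BJM). We call the meson *direct* if the recombining pair turns into that meson alone. For a direct meson we find

$$A_{LT}^{\cos(\phi_h-\phi_S)}=\frac{h_1(\xi)}{f_1(\xi)}\;\frac{2\bar z\,m\,k\,\bar Q^2}{m^2k^2+\bar z^2\bar Q^4+z^2k^4+4\varepsilon z^2\bar z^2Q^2k^2}. \tag{3}$$

Here $m$ is the charm mass, $z=1-\bar z$ and $k$ are the energy fraction and transverse momentum of the meson, and $\bar Q^2=m^2+z\bar zQ^2$. The quark momentum fraction $\xi$ is fixed by the measured momenta, and $\varepsilon$ is the ratio of longitudinal to transverse photon flux.

Some related ideas have appeared before. Brodsky, Diehl, Hoyer and Peigné [14] suggested looking for transversity in semi-exclusive $\rho$ photoproduction. Pire and Szymanowski [15] used the charm mass to reach chiral odd generalized distributions in exclusive $D$ production by neutrinos. Chang, Ma and Si [16] gave operator definitions for recombination and noted that further matrix elements can contribute with polarized beams. BJM calculated the unpolarized cross sections for real photons. To our knowledge, the transversity term in recombination has not been calculated.

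Our results are conditional on the factorization used in refs. [12, 13, 16], which has not been proved to all orders. Moreover recombination is a power correction to the total charm yield, so that the backgrounds need attention.

In sect. 2 we derive eq. (3). In sect. 3 we allow for soft hadrons and for $\bar D^*$ mesons, and we treat the backgrounds. Sect. 4 compares the method with others and sect. 5 concludes. The Dirac algebra is given in the appendix.

# 2 Cross section and azimuthal asymmetry

## 2.1 Cross section

We take the $z$-axis along the photon momentum $q$, with the proton momentum $P$ opposite to it, and set $q^\pm=q^0\pm q^3$. We neglect the masses of the proton and of the light quarks. The variables $x$, $y$ and $Q^2$ have their usual meaning. The elementary reaction is

$$\gamma^*(q)+\text{quark}(p)\to\bar D(k_1)+c(k_2),\qquad p=\xi P. \tag{4}$$

The meson has $k_1^+=zq^+$ and transverse momentum $\mathbf k$, which we take along the $x$-axis. In the heavy quark limit $k_1^2=k_2^2=m^2$, whence

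$$\Sigma\equiv2p\cdot q=\frac{\Delta}{z\bar z},\qquad \Delta\equiv k^2+\bar Q^2,\qquad \xi=\frac{x\Sigma}{Q^2}. \tag{5}$$

We regard $k$ and $Q$ as of order $m\gg\Lambda\equiv\Lambda_{QCD}$, with $z$ away from 0 and 1.

In recombination the light quark leaves the hard process with a momentum $r$ which is of order $\Lambda$ in the rest frame of the $\bar c$. Following BJM, we assume that the later evolution of the pair factorizes from the hard process. In particular, it does not depend on the recoiling $c$ or on the target remnant.

The leading graphs are those in which the light quark emits a gluon and the gluon fuses with the photon into $c\bar c$. The gluon propagator is then $-1/(2p\cdot r)$, of order $1/(m\Lambda)$. If the photon is attached to the light quark, all denominators are of order $m^2$, and the graph is suppressed by $\Lambda/m$.

Longitudinal gluons do not contribute at leading power, because $\slashed p\,u(p)=0$ and the heavy quark current is conserved. Thus, up to a phase,

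$$\mathcal M_n=\frac{e\,e_c\,g^2}{2p\cdot r}\sum_{i=x,y}\left[\bar u(k_2)T^b\Gamma_n^i\,v(k_1)\right]\left[\bar u(r)T^b\gamma^iu(p)\right]. \tag{6}$$

Here $n=x,y,L$ labels the photon polarization and $\Gamma_n^i$ is the photon-gluon fusion vertex, eq. (A.5). BJM show [12] that the amplitude for a direct pseudoscalar meson follows from the color singlet substitution

$$\frac{v(k_1)\bar u(r)}{2p\cdot r}\to\frac{1}{N_c}\,\frac{mf_+}{2p\cdot k_1}\,(\slashed k_1-m)\gamma_5,\qquad f_+=\frac{f_D}{4\lambda_D}. \tag{7}$$

In this formula $f_D$ is the decay constant and $1/\lambda_D$ is the first inverse moment of the leading distribution amplitude of the meson [17].

Let $\chi$ and $\chi'$ be the Pauli spinors of the initial quark and of the final $c$. We prove in the appendix that

$$\mathcal M_n=e\,e_c\,g^2\,\frac{C_F}{N_c}\,\frac{mf_+}{z\sqrt{\bar z\Sigma}}\;\chi'^\dagger\mathcal A_n\sigma_z\chi, \tag{8}$$

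where

$$\begin{aligned}
\mathcal A_x&=\frac2\Delta\left[-a_3+i(a_1+a_2)\sigma_y\right],\\
\mathcal A_y&=\frac{2i}\Delta\left[a_3\sigma_z-(a_1-a_2)\sigma_x\right],\\
\mathcal A_L&=\frac{2i}\Delta\,a_4\sigma_y,
\end{aligned} \tag{9}$$

and

$$a_1=\bar z\bar Q^2,\qquad a_2=zk^2,\qquad a_3=mk,\qquad a_4=2z\bar zQk. \tag{10}$$

In a proton with transverse polarization $\mathbf S$, the quark density matrix is $\varrho=\frac12(f_1+h_1\,\mathbf S\cdot\boldsymbol\sigma)$, with both distributions evaluated at $\xi$. We define

$$W_{nn'}=\frac{\Delta^2}{4}\,\mathrm{Tr}\left[\mathcal A_n\,\sigma_z\varrho\,\sigma_z\,\mathcal A_{n'}^\dagger\right]. \tag{11}$$

This matrix is hermitian, and eqs. (9) give

$$\begin{aligned}
W_{xx}&=f_1\left[a_3^2+(a_1+a_2)^2\right], & W_{xy}&=2i\,a_1a_3\,h_1S_x,\\
W_{yy}&=f_1\left[a_3^2+(a_1-a_2)^2\right], & W_{xL}&=f_1a_4(a_1+a_2)-i\,a_3a_4\,h_1S_y,\\
W_{LL}&=f_1a_4^2, & W_{yL}&=-i\,a_3a_4\,h_1S_x.
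\end{aligned} \tag{12}$$

Transversity appears only in the imaginary parts. A polarized lepton is therefore needed to detect it.

## 2.2 Azimuthal asymmetry

We measure the azimuths $\phi_h$ and $\phi_S$ from the lepton plane, as in ref. [18]. With our axes $S_x=|\mathbf S|\cos(\phi_S-\phi_h)$ and $S_y=|\mathbf S|\sin(\phi_S-\phi_h)$. In the Breit frame the current of a lepton of helicity $\lambda=\pm1$ is proportional to

$$j_x=C\cos\phi_h+i\lambda\sin\phi_h,\qquad j_y=-C\sin\phi_h+i\lambda\cos\phi_h,\qquad j_L=\sqrt{C^2-1}, \tag{13}$$

where $C=(2-y)/y$. Since $\varepsilon=(C^2-1)/(C^2+1)$, we have

$$\begin{aligned}
\frac{\sum j_nj_{n'}^*W_{nn'}}{C^2+1}={}&\tfrac12(W_{xx}+W_{yy})+\varepsilon W_{LL}+\dots+\lambda\sqrt{1-\varepsilon^2}\;\mathrm{Im}W_{xy}\\
&-\lambda\sqrt{2\varepsilon(1-\varepsilon)}\left(\sin\phi_h\,\mathrm{Im}W_{xL}+\cos\phi_h\,\mathrm{Im}W_{yL}\right).
\end{aligned} \tag{14}$$

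The dots stand for azimuthal modulations independent of $\lambda$. We compare this with the general form of the SIDIS cross section [18],

$$\begin{aligned}
\frac{d\sigma}{dx\,dy\,d\phi_S\,dz\,d\phi_h\,dk^2}=\frac{\alpha^2y}{2xQ^2(1-\varepsilon)}\Big\{&F_{UU,T}+\varepsilon F_{UU,L}+\dots+\lambda|\mathbf S|\sqrt{1-\varepsilon^2}\,\cos(\phi_h-\phi_S)F^{(1)}_{LT}\\
&+\lambda|\mathbf S|\sqrt{2\varepsilon(1-\varepsilon)}\left[\cos\phi_S\,F^{(0)}_{LT}+\cos(2\phi_h-\phi_S)F^{(2)}_{LT}\right]\Big\}.
\end{aligned} \tag{15}$$

The normalization is fixed by $F_{UU,T}=(Q^2/4\pi^3\alpha)\,d\sigma_T/dz\,dk^2$, where $\sigma_T$ is the cross section for transverse photons. The partonic cross section is $\overline{|\mathcal M|^2}\,dz/(16\pi\Sigma)$, and eq. (5) gives $d\xi=\xi\,dk^2/\Delta$. We obtain

$$\begin{gathered}
F_{UU,T}=\mathcal Nf_+^2\,f_1\,(a_1^2+a_2^2+a_3^2),\qquad F_{UU,L}=\mathcal Nf_+^2\,f_1\,a_4^2,\\
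F^{(1)}_{LT}=2\mathcal Nf_+^2\,h_1\,a_1a_3,\qquad F^{(2)}_{LT}=\mathcal Nf_+^2\,h_1\,a_3a_4,\qquad F^{(0)}_{LT}=0,
\end{gathered} \tag{16}$$

with

$$\mathcal N=\frac{64\,\alpha_s^2e_c^2}{81\pi}\,\frac{\xi\,\bar z\,m^2Q^2}{\Delta^5}. \tag{17}$$

The asymmetries are the ratios of the $F_{LT}$ to $F_{UU,T}+\varepsilon F_{UU,L}$. Both $f_+$ and $\alpha_s$ cancel, leaving

$$A_{LT}^{\cos(\phi_h-\phi_S)}=\frac{h_1}{f_1}\,\frac{2a_1a_3}{a_1^2+a_2^2+a_3^2+\varepsilon a_4^2},\qquad
A_{LT}^{\cos(2\phi_h-\phi_S)}=\frac{zQk}{\bar Q^2}\,A_{LT}^{\cos(\phi_h-\phi_S)}. \tag{18}$$

The first of these is eq. (3). It contains only twist 2 collinear distributions, at a single momentum fraction, and no factor $\Lambda/Q$ or $\Lambda/m$.

## 2.3 Numerical estimates

For transverse photons the analyzing power is $\hat a=2a_1a_3/(a_1^2+a_2^2+a_3^2)$. On the surface $a_1=a_3$ it reduces to

$$\hat a=\left(1+\frac{z^2k^2}{2m^2}\right)^{-1}. \tag{19}$$

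As an example we take $m=k=1.5$ GeV, $Q=3$ GeV and $z=1/2$. Then $a_1=a_3=a_4=2a_2=m^2$, $\hat a=8/9$ and $\xi=3x$. The cross section is modulated by $\lambda|\mathbf S|\cos(\phi_h-\phi_S)\,h_1/f_1$ with coefficient $2\sqrt{1-\varepsilon^2}/(9/4+\varepsilon)$. This equals 0.39 at $y=0.5$ and 0.70 at $y=0.8$. In the latter case an illustrative value $h_1/f_1=0.4$ gives a modulation of 28%.

Direct mesons are a small part of the charm yield. At $z=1/2$ their ratio to mesons from photon-gluon fusion is (see sect. A.5)

$$R_{\rm dir}=\frac{128\pi}{81}\,\alpha_s\,\frac{\bar zm^2}{\Delta}\,\frac{f_+^2\,f_1(\xi)}{P_D\,f_g(\xi)}. \tag{20}$$

Here $f_g$ is the gluon density and $P_D\simeq0.07$ [13] is the probability for the $\bar c$ to fragment into one spin state of the meson. With $\alpha_s=0.3$, $f_D=0.21$ GeV and $\lambda_D=0.4$ GeV, our example gives $R_{\rm dir}\simeq0.06\,f_1/f_g$.

For $f_1/f_g$ between 1 and 2, the modulation of 28% is thus diluted to 2–3%, before feed-down is counted. A veto on hadrons that are slow in the meson rest frame would reduce the dilution. These figures indicate orders of magnitude only.

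## 2.4 Remarks

(i) The origin of the effect can be read from eq. (A.9). A quark with $J_z=\pm1/2$ turns into a gluon with $J_z=\pm1$ and a soft quark with $J_z=\mp1/2$. In a spinless meson the spin of the $\bar c$ must be opposite to that of the soft quark. The two initial helicities thus reach the same final state through two different $\bar c$ spins, and they interfere thanks to the heavy mass in $a_3$. The chiral odd partner of $h_1$ is the meson wave function. Its left- and right-handed components are equal by parity, which is why no new constant appears.

(ii) The meson identifies the flavor. Direct $\bar D^0$, $D^-$ and $D_s^-$ measure the transversity of $u$, $d$ and $s$ respectively. By charge conjugation, $D^0$, $D^+$ and $D_s^+$ measure that of the antiquarks through the same formulae. The results also hold for $B$ mesons, with $c$ replaced by $b$.

(iii) For real photons one more graph contributes at leading power. We show in sect. A.4 that its whole effect is the substitution

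$$a_2\to zk^2(1-\kappa z),\qquad a_3\to mk(1-\kappa z^2),\qquad \kappa=e_q/e_c. \tag{21}$$

The asymmetry for circularly polarized photons is then $\hat a\,h_1/f_1$, with $\xi=\Sigma/(2P\cdot q)$. For a $u$ quark at $z=1/2$ and $k=2m/3$ one has $\hat a=81/83$.

# 3 Extracting transversity from data

A real sample will contain mesons that are not direct. We first extend eqs. (16) to this case. We then construct combinations of cross sections that isolate $h_1$.

## 3.1 Mesons accompanied by soft hadrons

Let the pair evolve into a $\bar D$ or $\bar D^*$ and a set $X$ of soft hadrons. In the heavy quark limit this evolution does not act on the spin of the $\bar c$ [19].

The soft quark enters eq. (6) only through $\gamma^iu(p,\chi)=-u(p,\sigma_i\sigma_z\chi)$, that is, through two spin states. The light degrees of freedom of the meson also have two spin states. The transition is therefore described by a $2\times2$ matrix $K_X$. It includes the integration over $r$ and the color factors, since singlet and octet pairs have the same Dirac structure. For a direct meson $K_X=f_+$.

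Eq. (11) is replaced by

$$W_{nn'}=\frac{\Delta^2}{4}\sum_{i,j}\mathrm{Tr}\left[B_{in}\,\Omega\,\Phi_{ij}\,\Omega^\dagger B_{jn'}^\dagger\right],\qquad \Phi_{ij}=\mathcal E(\sigma_i\sigma_z\varrho\,\sigma_z\sigma_j), \tag{22}$$

where $\mathcal E(Y)=\sum_XK_XYK_X^\dagger$ and the $B_{in}$ are the fusion amplitudes (A.7). The matrix $\Omega$ equals 1 for a $\bar D$, and $\boldsymbol\sigma\cdot\mathbf e^*$ for a $\bar D^*$ with polarization $\mathbf e$. The quantization axis is the line of flight of the proton in the meson rest frame.

The map $\mathcal E$ is invariant under rotations about this axis. Such rotations allow it to mix $1$ with $\sigma_z$, and $\sigma_x$ with $\sigma_y$. It is also invariant under the reflection $y\to-y$, which acts as conjugation by $\sigma_y$ and forbids both mixings. Hence

$$\mathcal E(1)=\rho_0,\qquad \mathcal E(\sigma_z)=\rho_L\sigma_z,\qquad \mathcal E(\sigma_{x,y})=\rho_T\sigma_{x,y}, \tag{23}$$

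with three real constants. They all equal $f_+^2$ for direct production. With $\epsilon_{xy}=-\epsilon_{yx}=1$, it follows that

$$2\Phi_{ij}=f_1\left(\rho_0\delta_{ij}+i\rho_L\epsilon_{ij}\sigma_z\right)-\rho_Th_1\left(S_i\sigma_j+S_j\sigma_i-\delta_{ij}\,\mathbf S\cdot\boldsymbol\sigma\right). \tag{24}$$

Conjugation by $\Omega$ multiplies $\rho_L$ by a factor $\nu_L$ and $\rho_T$ by a factor $\nu_T$:

| Final state | $\nu_L$ | $\nu_T$ |
|---|---|---|
| $\bar D$ | 1 | 1 |
| $\bar D^*$, spin projection 0 | 1 | −1 |
| $\bar D^*$, average of projections ±1 | −1 | 0 |

The traces of sect. A.3 now give

$$\begin{gathered}
F_{UU,T}=\mathcal Nf_1\,(\rho_0U+\nu_L\rho_LV),\qquad F_{UU,L}=\mathcal Nf_1\,\rho_0\,a_4^2,\\
F^{(1)}_{LT}=2\mathcal N\nu_T\rho_T\,h_1\,a_1a_3,\qquad F^{(2)}_{LT}=\mathcal N\nu_T\rho_T\,h_1\,a_3a_4,\qquad F^{(0)}_{LT}=0,
\end{gathered} \tag{25}$$

where

$$U=\tfrac12(z^2+\bar z^2)(\bar Q^4+k^4)+m^2k^2,\qquad V=\tfrac12(1-2z)(\bar Q^4-k^4). \tag{26}$$

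A sum over the initial flavor is understood. Since $U+V=a_1^2+a_2^2+a_3^2$, eqs. (16) are a special case.

Soft hadrons therefore leave the kinematic dependence of the transversity term unchanged. They only replace $f_+^2$ by $\rho_T$.

## 3.2 Spin and isospin differences

The transversity term cancels in the sum over the four spin states of $\bar D$ and $\bar D^*$. It is isolated by the spin difference

$$\mathcal D_SF=F(\bar D^*,0)-\tfrac12\left[F(\bar D^*,+1)+F(\bar D^*,-1)\right]. \tag{27}$$

This difference is measured by weighting the decays $\bar D^*\to\bar D\pi$ with $\frac52P_2(\cos\theta)$, where $\theta$ is the decay angle with respect to the quantization axis.

We also define $\mathcal D_I$ as the difference between $\bar D^{*0}$ and $D^{*-}$. By isospin, the constants for $u\to\bar D^{*0}$ equal those for $d\to D^{*-}$, and likewise with $u$ and $d$ exchanged. Strange quarks drop out of $\mathcal D_I$. In the valence region, and away from the zeros of $V$, eqs. (25) give

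$$\frac{\mathcal D_I\mathcal D_SF^{(1)}_{LT}}{\mathcal D_I\mathcal D_SF_{UU,T}}=-\,R\;\frac{a_1a_3}{V}\;\frac{h_1^u-h_1^d}{f_1^u-f_1^d},\qquad R=\frac{\rho_T^u-\rho_T^d}{\rho_L^u-\rho_L^d}. \tag{28}$$

Here $\rho^q$ refers to the transition $q\to\bar D^{*0}$.

For direct production $R=1$. The same is true in the parametrization of BJM, for any values of its parameters. Indeed, that parametrization distinguishes only ${}^1S_0$ from ${}^3S_1$ pairs, so that

$$\mathcal E(Y)=\rho_{\rm sm}Y+\rho_{\rm sf}\sum_{l=x,y,z}\sigma_lY\sigma_l$$

and $\rho_T=\rho_L=\rho_{\rm sm}-\rho_{\rm sf}$.

No symmetry of QCD enforces $R=1$ for a fully inclusive sample. If $R$ is left free, eq. (28) determines the shape of $h_1^u-h_1^d$ up to one constant.

## 3.3 Spurious effects

Two other mechanisms populate reaction (2).

(i) *Fragmentation of the $\bar c$.* A spin 1/2 target has no gluon transversity, so this mechanism does not depend on $\mathbf S$ at leading power. At order $\Lambda/m$ it contributes to $A_{LT}$ through twist 3 distributions, as in open charm hadroproduction [20].

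In the heavy quark limit, fragmentation leaves the light degrees of freedom unpolarized [21]. It then populates the three entries of the table equally, whatever the spin of the $\bar c$. Its contribution to $\mathcal D_SF_{LT}$ is therefore of order $\Lambda^2/m^2$, whereas the signal is of order $\Lambda/m$. In the unpolarized cross section a violation of spin symmetry survives at order $\Lambda/m$. It is isoscalar and is removed by $\mathcal D_I$.

(ii) *Recombination with a spectator quark.* This may be of the same power as the signal [12], and the spectator may be polarized. It can nevertheless be separated by its azimuthal dependence.

Suppose only that the $c\bar c$ pair is created by the photon and one collinear gluon. Eq. (22) then holds with some matrix $\Phi_{ij}=\Phi_{ji}^\dagger$, which describes the gluon together with the light degrees of freedom. Rotations about the axis and the reflection allow three terms linear in $\mathbf S$:

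$$2\Phi_{ij}=-\mathcal H\left(S_i\sigma_j+S_j\sigma_i-\delta_{ij}\,\mathbf S\cdot\boldsymbol\sigma\right)+\mathcal G\,\delta_{ij}\,\mathbf S\cdot\boldsymbol\sigma+i\mathcal K\left(S_i\sigma_j-S_j\sigma_i\right), \tag{29}$$

with real coefficients. Our mechanism gives $\mathcal H=\rho_Th_1$ and $\mathcal G=\mathcal K=0$.

For a spectator uncorrelated with the gluon, $\Phi_{ij}$ is the product of a spin matrix and of the gluon density matrix. The latter is proportional to $\delta_{ij}$ in a transversely polarized proton. Such a spectator contributes to $\mathcal G$ alone in eq. (29), and it does not contribute to the $\rho_L$ term of eq. (24).

Inserting eq. (29) into eq. (22), we find in sect. A.3 that

$$\begin{gathered}
F^{(2)}_{LT}=\mathcal N\nu_T\,a_3a_4\,\mathcal H,\qquad F^{(0)}_{LT}=-\mathcal N\nu_T\,a_3a_4\,\mathcal G,\\
F^{(1)}_{LT}=\mathcal N\nu_T\,a_3\left[2a_1\mathcal H-\bar z(\bar Q^2-k^2)\,\mathcal G\right].
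\end{gathered} \tag{30}$$

Thus the $\cos(2\phi_h-\phi_S)$ modulation is free of this background, while the $\cos\phi_S$ modulation measures it. In $F^{(1)}_{LT}$ the background can be subtracted, and it vanishes at $k=\bar Q$. Eliminating $\mathcal H$ and $\mathcal G$ gives a test with no parameters,

$$\mathcal D_S\left[\,2zQk\,F^{(1)}_{LT}-2\bar Q^2F^{(2)}_{LT}-(\bar Q^2-k^2)F^{(0)}_{LT}\right]=0. \tag{31}$$

A spectator whose spin is correlated with the linear polarization of the gluon would contribute to $\mathcal H$. Neglecting this possibility is part of the factorization assumption of sect. 2.1.

# 4 Comparison with other methods

The Collins and dihadron methods, and the flow observables of refs. [6, 7], rely on a T-odd effect in fragmentation. Its size must be fitted. Its overall sign is not fixed by $e^+e^-$ data, which contain products of two chiral odd functions. The asymmetry (3) is T-even, and both the size and the sign of its analyzing power are calculated.

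The Drell-Yan double spin asymmetry [1] needs no fragmentation function either. However, it requires two polarized hadrons and measures a product of two transversities. Lepton pair photoproduction [22] requires the chiral odd distribution amplitude of the photon. The exclusive process of ref. [15] measures integrals of generalized distributions. Eq. (3) is linear in $h_1$, needs one polarized hadron, and gives a single flavor at a single momentum fraction.

Compared with the proposal of DS, we retain the observable but need no relation between $g_{1T}$ and $h_1$. The integration over intrinsic transverse momenta is also absent.

The light hadron methods have much larger event rates. Furthermore, a veto can only approximate the selection of direct mesons. We have not calculated the corrections of relative order $\alpha_s$ and $\Lambda/m$, and they may be sizable for charm.

# 5 Conclusion

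In heavy-quark recombination the transverse spin of a target quark produces a double spin azimuthal asymmetry of order $h_1/f_1$. For direct mesons it is given by eq. (3), which contains no nonperturbative quantity from the final state. For inclusive mesons the polarized cross section keeps the same form, up to the constants $\rho_T$. The $\bar D^*$ decay angle and the three azimuthal modulations separate it from the main backgrounds, and eq. (31) tests the underlying picture.

## Appendix

Here we derive the amplitudes and traces used in the text. We then include real photons and check the results against BJM. The indices $i,j$ take the values $x,y$, and $\sigma_k\equiv\boldsymbol\sigma\cdot\mathbf k$.

### A.1 - Spinors

In the Dirac representation we define the $4\times2$ matrix $J$ by $J\chi=(\chi,\sigma_z\chi)^T/\sqrt2$. It satisfies $J^\dagger J=1$, $J^\dagger\gamma^0J=0$ and

$$\begin{gathered}
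\gamma^iJ=J\sigma_i\sigma_z,\qquad \gamma_5J=J\sigma_z,\\
\gamma^+J=2\gamma^0J,\qquad \gamma^-\gamma^0J=2J,\qquad \gamma^-J=\gamma^+\gamma^0J=0.
\end{gathered} \tag{A.1}$$

The light-front spinors [23] are

$$\begin{aligned}
u(k_2,\chi')&=(k_2^+)^{-1/2}\left[k_2^+J+\gamma^0J(m-\sigma_k\sigma_z)\right]\chi',\\
v(k_1,\eta)&=(k_1^+)^{-1/2}\left[k_1^+J-\gamma^0J(m-\sigma_k\sigma_z)\right]\sigma_z\eta,\\
u(p,\chi)&=\sqrt{p^-}\,\gamma^0J\chi.
\end{aligned} \tag{A.2}$$

At rest the first two reduce to $\sqrt{2m}\,(\chi',0)^T$ and $\sqrt{2m}\,(0,\eta)^T$. The last describes a massless quark moving along $-z$, with polarization $\chi^\dagger\boldsymbol\sigma\chi$.

Using $k_1^+=zq^+$ and $k_2^+=\bar zq^+$, we get

$$\begin{gathered}
\bar u\gamma^jv=\frac{\chi'^\dagger N_j\eta}{\sqrt{z\bar z}},\qquad
\bar u\gamma^+v=2q^+\sqrt{z\bar z}\;\chi'^\dagger\sigma_z\eta,\\
\bar u\gamma^i\gamma^+\gamma^jv=2q^+\sqrt{z\bar z}\;\chi'^\dagger\sigma_i\sigma_j\sigma_z\eta,
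\end{gathered} \tag{A.3}$$

where

$$N_j=m\sigma_j+(\bar z\,\sigma_j\sigma_k-z\,\sigma_k\sigma_j)\sigma_z. \tag{A.4}$$

### A.2 - The amplitude

*A.2.1 - Photon-gluon fusion*

The two graphs give

$$\Gamma_n^\mu=\gamma^\mu\,\frac{\slashed k_2-\slashed p+m}{-\bar z\Sigma}\,\slashed\epsilon_n+\slashed\epsilon_n\,\frac{\slashed p-\slashed k_1+m}{-z\Sigma}\,\gamma^\mu. \tag{A.5}$$

By the Dirac equation,

$$\bar u\Gamma_n^iv=\frac{2k_i}{\Delta}\,\bar u\slashed\epsilon_nv+\frac{\bar u\gamma^i\slashed p\slashed\epsilon_nv}{\bar z\Sigma}-\frac{\bar u\slashed\epsilon_n\slashed p\gamma^iv}{z\Sigma},\qquad \slashed p=\frac{\Sigma}{2q^+}\gamma^+. \tag{A.6}$$

Here $k_i$ denotes a component of $\mathbf k$. For transverse photons $\slashed\epsilon_j=-\gamma^j$. For longitudinal photons $\epsilon_L=2Qp/\Sigma+q/Q$, and the term in $q$ drops out by current conservation. Eqs. (A.3) then yield

$$\bar u\Gamma_n^iv=\frac{\chi'^\dagger B_{in}\eta}{\sqrt{z\bar z}},\qquad B_{in}=\frac{\partial N_n}{\partial k_i}-\frac{2k_i}{\Delta}N_n, \tag{A.7}$$

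with $N_L=-2z\bar zQ\sigma_z$. This is the derivative of the photon wave function that is familiar from the dipole picture [24].

For $\mathbf k$ along $x$ we set

$$\zeta=1-2z,\qquad \tau=\frac{\bar Q^2-k^2}{\Delta},\qquad w=\frac{2a_3}{\Delta},\qquad w'=\frac{2a_4}{\Delta}.$$

Then

$$\begin{aligned}
B_{xx}&=\zeta\tau\sigma_z-w\sigma_x, & B_{xy}&=-i\tau-w\sigma_y, & B_{xL}&=w'\sigma_z,\\
B_{yx}&=i, & B_{yy}&=\zeta\sigma_z, & B_{yL}&=0.
\end{aligned} \tag{A.8}$$

*A.2.2 - Projection on the meson*

Eqs. (A.1) imply

$$\gamma_5\gamma^i\gamma^0J=\gamma^0J\sigma_z\sigma_i\sigma_z,\qquad (\slashed k_1-m)\gamma^0J=k_1^+J-\gamma^0J(m-\sigma_k\sigma_z).$$

Since $k_1^+p^-=z\Sigma$, comparison with eqs. (A.2) gives

$$(\slashed k_1-m)\gamma_5\gamma^i\,u(p,\chi)=\sqrt{z\Sigma}\;v(k_1,\sigma_i\sigma_z\chi). \tag{A.9}$$

Substituting eqs. (7), (A.7) and (A.9) into eq. (6), we obtain eq. (8) with $\mathcal A_n=\sum_iB_{in}\sigma_i$. Explicitly,

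$$\mathcal A_x=-w+i(1+\zeta\tau)\sigma_y,\qquad \mathcal A_y=i\left[w\sigma_z-(\tau+\zeta)\sigma_x\right],\qquad \mathcal A_L=iw'\sigma_y. \tag{A.10}$$

These coincide with eqs. (9), because $1+\zeta\tau=2(a_1+a_2)/\Delta$ and $\tau+\zeta=2(a_1-a_2)/\Delta$.

### A.3 - Traces

It suffices to take $\Omega=1$ in eq. (22), since the other cases follow from the table. The unpolarized part of eq. (24) gives

$$\begin{aligned}
4W_{xx}/\Delta^2&=f_1\left[\rho_0(1+\zeta^2\tau^2+w^2)+2\rho_L\zeta\tau\right],\\
4W_{yy}/\Delta^2&=f_1\left[\rho_0(\zeta^2+\tau^2+w^2)+2\rho_L\zeta\tau\right],\\
4W_{LL}/\Delta^2&=f_1\rho_0w'^2.
\end{aligned} \tag{A.11}$$

Averaging the first two lines produces the functions $U$ and $V$ of eq. (26).

For the polarized terms, let $C^{ij}_{nn'}$ be the part of $B_{jn'}^\dagger B_{in}$ proportional to $\sigma_x$ and $\sigma_y$. For $nn'=xy,\ xL,\ yL$ the nonzero ones are

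$$\begin{gathered}
C^{xx}_{xy}=-iw\tau(1+\zeta)\sigma_x,\qquad C^{xy}_{xy}=-iw\zeta\sigma_y,\qquad C^{yx}_{xy}=-iw\sigma_y,\\
C^{xx}_{xL}=-iww'\sigma_y,\qquad C^{xx}_{yL}=iww'\sigma_x.
\end{gathered} \tag{A.12}$$

The diagonal ones, $C^{ij}_{nn}$, are antisymmetric in $i,j$. They receive no contribution from $\mathcal H$ or $\mathcal G$.

The term $\mathcal K$ of eq. (29) contributes only to the real part of $W_{nn'}$, and hence not to the double spin asymmetries. The other two terms give

$$\begin{aligned}
\mathrm{Im}W_{xy}&=\tfrac14\Delta^2\,w(1+\zeta)\left[(1+\tau)\mathcal H-\tau\mathcal G\right]S_x=a_3\left[2a_1\mathcal H-\bar z(\bar Q^2-k^2)\mathcal G\right]S_x,\\
\mathrm{Im}W_{xL}&=-a_3a_4(\mathcal H+\mathcal G)S_y,\\
\mathrm{Im}W_{yL}&=-a_3a_4(\mathcal H-\mathcal G)S_x.
\end{aligned} \tag{A.13}$$

We insert these into eq. (14) and use

$$S_x\cos\phi_h+S_y\sin\phi_h=|\mathbf S|\cos(2\phi_h-\phi_S),\qquad S_x\cos\phi_h-S_y\sin\phi_h=|\mathbf S|\cos\phi_S.$$

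This proves eqs. (30). Setting $\mathcal H=\rho_Th_1$ and $\mathcal G=0$ gives the second line of eqs. (25).

### A.4 - Real photons

At $Q=0$ the photon can emit the soft quark and turn into an antiquark, which annihilates the target quark into a gluon. The light quark propagator is $\slashed q/(2q\cdot r)$ and the gluon propagator is $1/\Sigma$. The substitution (7) holds with $q$ in place of $p$ and with the same $f_+$ [12, 13].

Put $\Pi=(\slashed k_1-m)\gamma_5$. Since $2q\cdot k_1=\bar z\Sigma$, the full amplitude is proportional to

$$\bar u(k_2)\Gamma_j^\mu\,\Pi\,\gamma_\mu u(p)-\frac{\kappa z}{\bar z\Sigma}\;\bar u(k_2)\gamma^\mu\,\Pi\,\slashed\epsilon_j\slashed q\,\gamma_\mu u(p). \tag{A.14}$$

The first term equals $-\sqrt{\Sigma/\bar z}\;\chi'^\dagger\mathcal A_j\sigma_z\chi$. In the second, contracting the index $\mu$ and using eqs. (A.1) gives the bilinear

$$2\,\bar u(k_2)\slashed q\slashed\epsilon_j\slashed k_1\gamma_5u(p)=2\sqrt{\Sigma/\bar z}\;\chi'^\dagger(m+\sigma_k\sigma_z)\sigma_j\sigma_k\sigma_z\chi. \tag{A.15}$$

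Therefore $\mathcal A_x$ is increased by $2\kappa z^2(mk-ik^2\sigma_y)/\Delta$, and $\mathcal A_y$ by $-2i\kappa z^2(mk\sigma_z+k^2\sigma_x)/\Delta$. By eqs. (9), this is the substitution (21).

### A.5 - Checks

Set $Q=0$ and $\mu=m^2/\Delta$. Eqs. (8), (9) and (21) give the unpolarized partonic cross section

$$\begin{aligned}
\frac{d\hat\sigma}{dt}=\frac{256\pi^2\alpha\alpha_s^2e_c^2\,m^2f_+^2}{81\,\Sigma^3z^2\bar z}\Big\{&z^2(1-\kappa z)^2+\mu\left[1-2(1+\kappa)z^2+4\kappa z^3-\kappa^2z^4\right]\\
&-2\mu^2z\bar z(1-\kappa z)\Big\}.
\end{aligned} \tag{A.16}$$

This agrees with eq. (6) of ref. [13], including the normalization. The variables $(S,T,U)$ of that paper are our $(\Sigma,-z\Sigma,-\bar z\Sigma)$.

For the $\bar D^*$, summed over spins and with $\kappa=0$, eqs. (25) replace the braces by

$$\frac{3U-V}{\Delta^2}=z^2+2\bar z^2-\mu(1-8z+6z^2)-6\mu^2z\bar z. \tag{A.17}$$

This agrees with eq. (7) of ref. [13].

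Lastly, squaring eq. (A.7) gives the photon-gluon fusion result for transverse photons,

$$\overline{|\mathcal M|^2}=\frac{32\pi^2\alpha\alpha_se_c^2\,U}{z\bar z\Delta^2}.$$

For longitudinal photons $U$ is replaced by $a_4^2$. Dividing the square of eq. (8) by this expression at $z=1/2$, where $V=0$, gives eq. (20).
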